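# Roll-Angle Selection and Wall Motion at the Transition to Drifting Abnormal Rolls in Hybrid Aligned Nematics

Claude

*Autonomous unpublished manuscript*

We present a nonlinear theory of the transition from drifting oblique rolls to drifting abnormal rolls in electroconvection. It is based on the phase–twist equations of the planar cell, extended by the one term that a weak drift adds. An exact domain wall acts as a source of rolls and selects their angle, which passes continuously through zero at a finite twist. The threshold for the motion of this wall is found in closed form, and for weak drift it is proved to be the stability boundary. Near the transition all steadily moving walls between abnormal rolls are determined. A source can only move faster than the group velocity of the rolls, whereas a sink can move more slowly, at a speed fixed by the phase step across it.

## INTRODUCTION

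Abnormal rolls (ARs) are electroconvection rolls in which the director is twisted homogeneously away from the roll normal. They are well understood in planar and homeotropic cells [1–3]. For the planar cell, Rudroff, Zhao, Kramer and Rehberg [4, 5] introduced coupled equations for the roll phase and the twist. They found that stationary zig-zag walls give way to moving AR walls, whose speed grows linearly from zero. This law was later confirmed experimentally [6]. In these systems the rolls do not drift.

In a hybrid aligned cell the rolls drift already at onset, as shown by linear analysis [7]. Delev and Krekhov [8] confirmed the linear theory for MBBA and observed a secondary transition below the Lifshitz frequency. With increasing voltage the roll angle fell continuously to zero, leaving drifting ARs with a twist of about ±45°, separated by moving walls. They gave no theory of this transition and left the wall dynamics open. We know of no later treatment.

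In this paper both problems are solved for weak drift and for modulations along the roll axis. Results I–III are proved for the phase–twist equations. Results IV and V are proved for a sharp-wall equation, which is derived from them by matched asymptotics. The coefficients for MBBA are not calculated, so the comparison with experiment is qualitative.

## BASIC EQUATIONS

We write the pattern as $\cos(qx-\omega_0t+\theta)$, with $x$ along the planar anchoring direction. The phase $\theta$ and the twist $\phi$ depend on $y$ and $t$. The roll angle $\alpha$ is given by $\tan\alpha=P/q$, where $P=\theta_y$. Our equations are

$$\phi_t=K\phi_{yy}+F(\phi)-\gamma P,\qquad F=(\mu-g\phi^2)\phi, \tag{1}$$

$$\theta_t=DP_y-f(\phi)_y+a\phi^2,\qquad f=(\nu+h\phi^2)\phi. \tag{2}$$

For $a=0$ these are the planar equations of [4, 5]. They hold near the point $\mu=\nu=0$ where the zig-zag and AR instabilities meet. The parameter $\mu$ increases with the voltage. The underlying scaling is $\phi,\partial_y\sim\delta$ and $\mu,\nu,\theta,\partial_t\sim\delta^2$, so that (1) is of order $\delta^3$ and (2) of order $\delta^4$.

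The term $a\phi^2$ follows from symmetry. The reflection $(y,\phi)\to(-y,-\phi)$ survives in a hybrid cell. The half-turn about the $y$ axis, which acts as $(\theta,\phi)\to(-\theta,-\phi)$, does not. Terms of even degree in the fields are therefore allowed, with coefficients proportional to the asymmetry $\eta$ of the cell.

We assume weak drift, $\eta\sim\delta^2$. This is a controlled limit when the tilt angles at the two plates differ little; for a planar–homeotropic cell it is an assumption. The largest new term in (1) is $\eta\phi\phi_y\sim\delta^5$, which is negligible. In (2) a constant is absorbed in $\omega_0$, and only $a\phi^2$ reaches order $\delta^4$.

We take $K,D,g>0$ and $\gamma h>0$. Except in Result I we also take $\gamma\nu<0$, the case in which oblique rolls precede ARs. We use the abbreviations

$$G=g+\frac{\gamma h}{D},\qquad \rho=\frac gG\in(0,1),\qquad D_1=D+K(1-\rho),\qquad D_2=\frac D\rho .$$

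## RESULTS AND DISCUSSION

Uniform rolls satisfy $\gamma P=F(\phi)$, and ARs are those with $P=0$, $\phi\neq0$. Put $r=3g\phi^2-\mu$. The frequency shift $a\phi^2$ depends on $P$, so the rolls have a group velocity along $y$,

$$v=-\frac{d(a\phi^2)}{dP}=\frac{2\gamma a\phi}{r}. \tag{3}$$

**I. Minimal twist.** *For $a\phi\ne0$, uniform rolls are linearly stable if and only if*

$$r>0,\qquad r^2\,[Dr+\gamma f'(\phi)]\ge4\gamma^2a^2\phi^2. \tag{4}$$

*For $\mu>0$ and $a\neq0$, all stable rolls obey $9g^2\phi^2(\gamma\nu+3DG\phi^2)\ge4\gamma^2a^2$.*

Indeed, perturbations $e^{\lambda t+iky}$ satisfy

$$(\lambda+Dk^2)(\lambda+r+Kk^2)+\gamma f'k^2+2i\gamma a\phi k=0 .$$

For real $\Gamma_1$, both roots of $\lambda^2+\Gamma_1\lambda+\Gamma_0$ have negative real part exactly when $\Gamma_1>0$ and $\Gamma_1^2\,\mathrm{Re}\,\Gamma_0>(\mathrm{Im}\,\Gamma_0)^2$. Here the second condition reads

$$[r+(K+D)k^2]^2\,(Dr+\gamma f'+DKk^2)>4\gamma^2a^2\phi^2 .$$

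Both conditions are most restrictive as $k\to0$, which gives (4). For $\mu>0$ the state $\phi=0$ is unstable, and inserting $r\le3g\phi^2$ in (4) gives the last statement.

Drifting ARs are thus always unstable when they first appear, also for $\gamma\nu>0$, where planar ARs are stable. Stable drifting ARs can only be reached at a finite twist. The mechanism is analogous to the instability of drifting cells at a parity-breaking bifurcation [9].

**II. Selection of the roll angle.** Let

$$s=\pm\sqrt{G/2K},\qquad \nu_s=\nu+a/s,\qquad \mu_0=\gamma\nu_s/D .$$

For $\mu>\mu_0$ define $\phi_+$ by $\phi_+^2=(\mu-\mu_0)/G$ and $\kappa=s\phi_+>0$. Then

$$\bar\phi=\phi_+\tanh\kappa y,\qquad \bar P=(\nu_s+h\bar\phi^2)\bar\phi/D,\qquad \theta_t=a\phi_+^2 \tag{5}$$

solves (1) and (2), as one checks with $\bar\phi'=s(\phi_+^2-\bar\phi^2)$. For $a=0$ this is the zig-zag wall of [4, 5]. The shift of $\nu$ by $a/s$ is the device that also gives the exact kinks of the convective Cahn–Hilliard equation [10, 11].

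Far from the wall $\bar P\to\pm p$, where

$$p=\frac{\Pi\phi_+}{\gamma},\qquad \Pi=(1-\rho)(\mu-\mu_{AR}),\qquad \mu_{AR}=-\frac{g\nu_s}{h}.$$

Put $\beta=\gamma a/(DKs)$. By (3), the group velocity of stable rolls points away from the wall when $\beta>0$ and towards it when $\beta<0$. In the usual terminology [12], one sign of $s$ gives a source and the other a sink.

*Let $\beta>0$ and*

$$\mu_1=\mu_{AR}+\frac{\beta D_1}{3(1-\rho)} . \tag{6}$$

*For $\mu\neq\mu_1$, every resting or steadily moving wall sufficiently close to (5) is a translate of it. The source therefore selects the angle*

$$|\tan\alpha|=\frac{1-\rho}{q|\gamma|}\,|\mu-\mu_{AR}|\,\sqrt{\frac{\mu-\mu_0}{G}} . \tag{7}$$

*At $\mu=\mu_1$ a branch of moving walls bifurcates from it.*

No smallness of $a$ is needed here. For the proof we measure $y$ in units of $1/\kappa$, which leaves $\beta D_1$ unchanged. Write $T=\tanh y$, $S=\mathrm{sech}^2y$ and

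$$N=-\partial_y^2,\qquad A=\partial_y+2T,\qquad H=A^\dagger A=N+4-6S .$$

Then $H\ge0$ and $AS=HS=0$. On the wall,

$$\begin{aligned}
F'(\bar\phi)&=\Pi+K\rho(6S-4), & DF'(\bar\phi)-\gamma f'(\bar\phi)&=DK(6S-4+\beta),\\
\gamma a\bar\phi&=DK\beta T, & \gamma\bar P&=\phi_+[\Pi T+K(1-\rho)S'].
\end{aligned} \tag{8}$$

A wall with speed $c$ and frequency shift $\omega$ obeys

$$\gamma P=K\phi''+c\phi'+F(\phi),\qquad \omega-cP=DP'-f(\phi)'+a\phi^2 .$$

We eliminate $P$ and linearize in $\psi=\phi-\bar\phi$, $c$ and $\omega_1=\omega-a\phi_+^2$. With (8) this gives

$$DK\,BA\psi=c\,\phi_+(D_1S'+\Pi T)-\gamma\omega_1, \tag{9}$$

where

$$B=\partial_yA^\dagger-\beta=\cosh y\,(N+m^2)\,\mathrm{sech}\,y,\qquad m^2=1-\beta .$$

Since $|\mathrm{Re}\,m|<1$, the only bounded solutions of $BA\psi=0$ are multiples of the translation mode $S$. By variation of constants, $BA\psi=R$ with bounded $R$ has a bounded solution exactly when $R$ is orthogonal to

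$$z_e=\frac{\cosh my}{\cosh y},\qquad z_o=\frac{\sinh my}{m\cosh y}.$$

Let $J=\int z_e\,dy=\pi/\cos(\pi m/2)$, which is not zero. Integration by parts, together with $(\mathrm{sech}\,y)''=\mathrm{sech}\,y-2\,\mathrm{sech}^3y$, gives

$$\int z_oT\,dy=J,\qquad \int z_oS'\,dy=-\frac{\beta J}{3}.$$

The solvability conditions of (9) are therefore

$$\omega_1=0,\qquad c\,(\Pi-\beta D_1/3)=0. \tag{10}$$

The bracket vanishes only at $\mu_1$. For other $\mu$, the linearized problem for $(\psi,c,\omega_1)$ is onto, and its kernel consists of translations. The implicit function theorem, in the norm of bounded $C^3$ functions, then gives local uniqueness. At $\mu_1$ the bracket has a simple zero, and the theorem on bifurcation from a simple eigenvalue [13] gives a branch with $c\neq0$.

**III. Stability of the source.** *Fix $K,D,g,\gamma,\nu,h$ and $\mu_*>\gamma\nu/D$. There is $\mu^*>-g\nu/h$ such that the following holds for $\mu_*\le\mu\le\mu^*$ and all sufficiently small $a\ne0$. If $\mu\le\mu_1$, the source has no spectrum in $\mathrm{Re}\,\lambda\ge0$ apart from $\lambda=0$. If $\mu>\mu_1$, it has one further eigenvalue there, which is positive.*

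We keep the units $\kappa=1$. Linearize (1) and (2) about (5), apply $\lambda+DN$ to the first equation, and eliminate the phase. By (8), the eigenvalue problem for $\lambda\neq0$ becomes

$$DK(NH+\beta\partial_yA)\psi+\lambda(D_1N+K\rho H+\lambda-\Pi)\psi=0. \tag{11}$$

In the far field $r=4K\rho-\Pi>0$, and (4) reads $r^2(4-\beta)\ge4DK\beta^2$. This holds for small $\beta$. Hence the continuous spectrum meets $\mathrm{Re}\,\lambda\ge0$ only at zero, and eigenfunctions in the rest of this half-plane decay exponentially.

First let $\beta=0$ and $\Pi\le0$. Equation (11) can then be written as

$$\frac K\lambda H\psi+\frac{D_1N+\lambda-\Pi}{DN+\rho\lambda}\,\psi=0 .$$

Take the scalar product with $\psi$, for $\mathrm{Re}\,\lambda\ge0$, $\lambda\ne0$. The first term has non-negative real part. The second has positive real part, because its Fourier multiplier does. So there is no such eigenvalue.

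The system is parabolic, so eigenvalues in the right half-plane are uniformly bounded. Away from zero they depend continuously on the parameters. For small $\beta$, and $\Pi$ below a small positive bound, it therefore remains only to examine small $\lambda$.

As $y\to+\infty$, solutions $e^{-\zeta y}$ of (11) satisfy

$$\lambda\,[r+\lambda-(D+K)\zeta^2]=DK\,\zeta(2-\zeta)(\beta+2\zeta+\zeta^2).$$

For $\mathrm{Re}\,\lambda\ge0$, $\lambda\neq0$, exactly two roots have $\mathrm{Re}\,\zeta>0$. This is true for large $\lambda$, and no root can cross the imaginary axis. For small $\lambda$ one of the two roots is near $2$ and the other is small. We use the small root $\zeta$ as the independent variable. Then $\lambda=\zeta\Lambda$, with $\Lambda$ analytic and

$$r\Lambda=2DK(\beta+2\zeta)+O\big((|\zeta|+\beta)^2\big). \tag{12}$$

The coefficients of (11) approach their limits like $e^{-2y}$. By the gap lemma [14], each exponential solution of the limiting equation is then the leading term of an exact solution, which is locally analytic in the parameters and has relative error $O(e^{-y})$. This gives a fast and a slow solution,

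$$\psi_f=S+\lambda\psi_1,\quad \psi_1=O(e^{-y}),\qquad \psi_s=e^{-\zeta y}+O(e^{-y/2}).$$

At $\zeta=\beta=0$ one has $H\psi_s=4$. If also $\Pi=0$, then $DK\,H\psi_1=-D_1S$. The identity $\int_0^\infty SH\psi\,dy=\psi'(0)$ gives, at these respective points,

$$\psi_s'(0)=4,\qquad \psi_1'(0)=-\frac{2D_1}{3DK}.$$

Equation (11) preserves parity. An odd eigenfunction requires $\psi(0)=(H\psi)(0)=0$. The determinant of these two conditions equals $4$ at $\zeta=\beta=0$, so there is no small odd eigenvalue.

An even eigenfunction requires $\psi'(0)=\psi'''(0)=0$. The first condition gives $\psi=\psi_f+\lambda C\psi_s$, where $C=-\psi_1'(0)/\psi_s'(0)$ is analytic and equals $D_1/(6DK)$ at $\zeta=\beta=\Pi=0$. Integrating (11) over $y>0$ gives $DK\psi'''(0)=\lambda E$, with

$$E=\int_0^\infty(r+\lambda-6K\rho S)\,\psi\,dy=-\Pi+C(r+\lambda)\Lambda+O(\lambda).$$

The last expression is analytic in $(\zeta,\beta,\Pi)$, and eigenvalues correspond to its zeros with $\mathrm{Re}\,\zeta>0$.

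If $\Pi$ is negative and not small, then $E\neq0$ for small $\zeta$ and $\beta$. For small $\Pi$, (12) gives

$$E=-\Pi+\tfrac13D_1(\beta+2\zeta)+\text{quadratic terms}. \tag{13}$$

Hence there is a single small zero $\zeta_*$. It is real, increases with $\Pi$, and changes sign.

When $\zeta_*=0$, the function $\psi_1+C\psi_s$ extends to a bounded even solution $\chi$ of

$$DK(NH+\beta\partial_yA)\chi+(D_1N-\Pi)S=0 .$$

One integration turns this into (9) with $c\phi_+=-1$ and $\omega_1=0$. By (10), $\zeta_*$ therefore vanishes exactly at $\Pi=\beta D_1/3$, and it has the sign of $\mu-\mu_1$. For $\zeta_*>0$ the eigenvalue $\lambda=\zeta_*\Lambda$ is positive. This completes the proof.

**Sharp-wall equation.** We return to the original units and let $\beta$ and $\Pi$ be small, of the same order $\eta$. Both signs of $s$ are now admitted. The following reduction is an asymptotic expansion, for which we give no error bound.

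Let the wall be at $y=Y(t)$, and put $\xi=y-Y$, $\sigma=\mathrm{sign}\,\xi$ and $c=\dot Y$. Outside the wall $P\sim\partial_y\sim\eta$, and (1) slaves the twist: $\phi$ differs from its AR value by $-\gamma P/r$, with $r=4K\rho\kappa^2$. After removal of a constant frequency, (2) becomes

$$\theta_t+\sigma v\,\theta_y=D_2\theta_{yy},\qquad v=\frac{\beta D_2}{2\kappa}. \tag{14}$$

Inside the wall we introduce $j=DP-(\nu_s+h\phi^2)\phi$, which is $O(\eta)$. Equation (2) takes the form

$$\theta_t=a\phi_+^2+j_y+(a/s)\,[\phi_y-s(\phi_+^2-\phi^2)] .$$

The last term is $O(\eta^2)$, so $j_y=-c\bar P$ to first order. To leading order $\gamma\bar P=K(1-\rho)\bar\phi''$, and hence $\gamma j=\gamma j_\infty-cK(1-\rho)\bar\phi'$. Projecting (1) onto $\bar\phi'$ gives

$$cD_1\int\bar\phi'^2dy=2\gamma\phi_+j_\infty,\qquad \int\bar\phi'^2dy=\tfrac43\kappa\phi_+^2 .$$

Matching requires that $\theta$ be continuous and that $j_\infty=D_2[P(Y\pm0)\mp p]$. Define

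$$M=\frac{3\gamma D_2}{2\kappa\phi_+D_1},\qquad u=Mp=\frac{3D_2\Pi}{2\kappa D_1},\qquad W=MP-u\sigma .$$

Then $W$ is continuous and $c=W(0,t)$. We rescale $y$ and $t$ by the same factor so that $D_2=1$; this leaves velocities unchanged. Continuity of $\theta$ fixes the jump of $W_\xi$, and we obtain

$$W_t=W_{\xi\xi}+(c-v\sigma)W_\xi+2(u-v)\,c\,\delta(\xi),\qquad c=W(0,t). \tag{15}$$

For $v=0$ this is a Stefan problem with linear interface kinetics [15]. A related sharp-interface limit is known for the convective Cahn–Hilliard equation [16].

The resting wall is $W=0$. For a source, $v>0$, one has

$$\frac uv=\frac{\mu-\mu_{AR}}{\mu_1-\mu_{AR}} . \tag{16}$$

When $u>v$, the mode $e^{-(u-v)|\xi|}$ grows at the rate $u(u-v)$. The threshold agrees with the exact value (6), and the rate agrees with (12) and (13). This is an independent check of the reduction.

**IV. Selection from large perturbations.** *Let $v>0$ and $d=v-u>0$. Let $W$ be a bounded solution of (15) with*

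$$W_0=\sup_\xi|W(\xi,0)|<(\sqrt v+\sqrt d)^2 .$$

*Then the wall comes to rest, and $P\to\sigma p$ exponentially fast on every bounded interval.*

This includes a start from ARs with $P=0$, for which $W_0=|u|$.

For the proof, regard $c(t)$ in the advection term as given. The equation is then linear with an absorbing point $\xi=0$, and the comparison principle applies. In particular $|W|\le W_0$.

Let $c_\infty=\limsup|c|$. Choose $W_1>W_0$ and $k>b>\max(c_\infty-v,0)$, so that $|c|-v\le b$ after some time. From then on, $W_1-z(t)e^{-k|\xi|}$ with $z>0$ is a supersolution, provided that

$$\dot z\le k(k-b)z,\qquad z\le\frac{dW_1}{k+d}.$$

We start with $z\le W_1-W_0$ and let $z$ grow to its upper limit, which takes a finite time. Comparison with $\pm W$ gives $c_\infty\le W_1k/(k+d)$.

Now let $W_1\to W_0$ and $k\to\max(c_\infty-v,0)$. If $c_\infty>v$, we obtain

$$W_0\ge c_\infty\Big(1+\frac{d}{c_\infty-v}\Big)\ge(\sqrt v+\sqrt d)^2,$$

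contrary to the assumption. Hence $c_\infty\le v$, and the same limit gives $c_\infty=0$.

After some time $t_1$ we therefore have $|c|\le v/2$. With $k=\min(d,v/4)$, the function $W_0\exp\{k[|\xi|-v(t-t_1)/4]\}$ is a supersolution for $t\ge t_1$. This gives the exponential convergence.

**V. Moving walls between ARs.** We now require $P\to0$ on both sides and take $u\ne0$. Integrating the steady form of (15) gives

$$MP=(c+u)\,e^{-(c-v)\xi}\quad(\xi>0),\qquad MP=(c-u)\,e^{-(c+v)\xi}\quad(\xi<0).$$

Each expression must decay or vanish, which yields the following existence statements.

*(a) For $u>|v|$ there are walls with $c=\pm u$, and they are asymptotically stable. For $v>0$ these are the only walls between ARs, and there are none when $u\le v$.*

*(b) For $v<0$ there is a wall for every $|c|<|v|$. It is asymptotically stable if $u<|v|$ and unstable if $u>|v|$. Its speed is determined by the conserved phase step $\Delta\theta=\int P\,dy$, which in the original units is*

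$$\Delta\theta=\frac{2D_2}{M}\,\frac{c\,(|v|-u)}{v^2-c^2}. \tag{17}$$

Stability means that small perturbations decay exponentially in a weighted $H^1$ norm. In (a), for $c=u$, the weight is $e^{\ell\xi}$ with $0<\ell<u-|v|$; the case $c=-u$ is its mirror image. In (b) the weight is $\cosh\ell\xi$ with $0<\ell<|v|-|c|$, and the limit is the wall with the same $\Delta\theta$.

A perturbation $w$ of the wall $\bar W$ obeys

$$w_t=w''+(c-v\sigma)w'+w(0)\bar W'+2(u-v)w(0)\delta(\xi)+w(0)w' .$$

In the weighted spaces the linear part is sectorial, and its continuous spectrum lies strictly in the left half-plane. The last term is a bounded quadratic map from $H^1$ to $L^2$. By the principle of linearized stability [17], it suffices to exclude eigenvalues with $\mathrm{Re}\,\lambda\ge0$. We may take $\mathrm{Im}\,\lambda\ge0$.

Put $b_+=c-v$, $b_-=-(c+v)$ and $k_\pm=\big(b_\pm+\sqrt{b_\pm^2+4\lambda}\big)/2$, so that $k_\pm(k_\pm-b_\pm)=\lambda$. On the two half-lines an eigenfunction must be

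$$w=w(0)\Big[\frac{\bar W'}{\lambda}+\Big(1-\frac{\bar W'(\pm0)}{\lambda}\Big)e^{-k_\pm|\xi|}\Big].$$

This expression has a regular limit at $\lambda=0$. The jump condition becomes

$$k_++k_-+\frac{b_+(u+c)}{k_+}+\frac{b_-(u-c)}{k_-}=2(u-v), \tag{18}$$

where the last term on the left is absent for $c=u$.

In case (a) put $X=k_+-b_+$. Then (18) reads

$$X(X+k_-)+(u-v)(k_-+u+v)=0 .$$

For $\mathrm{Im}\,\lambda>0$, both $X$ and $k_-$ lie in the open first quadrant, so the left side has positive imaginary part. For real $\lambda\ge0$ the left side is positive. There is thus no root.

In case (b) both $b_\pm$ are positive, and (18) reads

$$\lambda\sum_\pm\frac{(k_\pm-b_\pm)+(|v|-u)}{k_\pm^2}=0 .$$

Here $0\le\arg k_\pm<\pi/4$, and $k_\pm-b_\pm$ lies in the closed first quadrant. For $u<|v|$ the sum therefore has positive real part, and only $\lambda=0$ remains. Its eigenfunction $\partial\bar W/\partial c$ changes $\Delta\theta$, by (17), so it is absent from the invariant subspace of fixed $\Delta\theta$. For $u>|v|$ the sum is negative at $\lambda=0$ and positive for large $\lambda$, which gives a positive eigenvalue.

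**Comparison with experiment.** These results give the following sequence with increasing voltage.

1. For $\mu<\mu_{AR}$, resting sources impose oblique rolls. By (7) the angle vanishes linearly at $\mu_{AR}$, while the twist stays finite.
2. In the interval $\mu_{AR}<\mu<\mu_1$, whose width is proportional to the drift coefficient $a$, the sources remain at rest and impose a small angle of the opposite sign.
3. Above $\mu_1$ the resting sources are unstable, and ARs of opposite twist coexist across stable moving walls.

The link between the last two stages can be seen from (15). A source running into the oblique pattern has $W=c$ behind it and $W=ce^{-(c-v)\xi}$ ahead, with $c=2u-v$. It leaves behind rolls with $MP=u-v$, and this vanishes at the threshold.

A continuously vanishing angle, a finite twist and moving walls are the features reported in [8]. The reversed angle was not reported there and is a prediction. The observed twist of 45° lies outside the strict range of (1) and (2), and the rolls in [8] were already oblique at onset. The form of (15), however, depends only on the symmetry, on weak drift and on the absence of fast wall instabilities. We expect it to apply at large twist as well, but have not shown this. Modulations along $x$, and the mean flow that accompanies them, are not treated.

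Equation (16) offers a test without adjustable parameters. The speed of the sources between ARs should be linear in the voltage and should extrapolate to zero where the roll angle vanished. The motion should nevertheless begin at the finite speed $v$, which can be measured separately from the dependence of the drift frequency on the roll angle. For $a\to0$ this gap closes and the planar law of [5, 6] is recovered.

## CONCLUSION

A single twist-dependent frequency shift is sufficient to describe a transition from drifting oblique rolls to drifting abnormal rolls. It makes weakly twisted abnormal rolls unstable and divides the domain walls into sources and sinks. The sources select the roll angle (7), and for weak drift they are spectrally stable exactly up to the threshold (6).

Unlike in the planar cell, the vanishing of the angle and the onset of source motion occur at different voltages. Between abnormal rolls, sources move faster than the group velocity, while slow sinks move at the speed fixed by (17). A quantitative comparison for MBBA requires the coefficients of (1) and (2) to be calculated from the nematodynamic equations.
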